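\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\qed}{\hbox{\rule[-2pt]{3pt}{6pt}}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tE}{\tilde E}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Derivatives of Sigma Functions on Abel-Jacobi Images
from Riemann's Vanishing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nakayashiki and Yori on derivatives
of the sigma function of an $(n,s)$ curve, including the formula for the
prime form, the addition formulae and all constants. Its versions for Schur
and tau functions are proved on the way. The proof rests on the branching
rule for Schur functions and on Riemann's vanishing theorem. It uses
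neither the KP-hierarchy nor Sato's Grassmannian.
\end{abstract}

\section{Introduction}
The sigma function of a curve of genus $g$ is zero at the Abel-Jacobi image
of fewer than $g$ points. An addition formula for a small number of points
must therefore involve its derivatives. Suitable derivatives were found by
\^Onishi \cite{O} for hyperelliptic curves, by Matsutani and Previato
\cite{MP} for the curves $y^n=f(x)$, and by Nakayashiki and Yori \cite{NY}
for all $(n,s)$ curves. Our purpose is to prove the result of \cite{NY} in
a simpler way.

Let $X$ be an $(n,s)$ curve with gaps $w_1<\dots<w_g$ and non-gaps
$0=w_1^*<w_2^*<\cdots$ at $\infty$. Its sigma function
$\sigma(u_{w_1},\dots,u_{w_g})$, local coordinate $z$, monomials $\varphi_i$
and prime function $\tE$ are recalled in sections 4 and 5. Inside $\sigma$ a
point $p_i$ stands for its Abel-Jacobi image, and $z_i=z(p_i)$. We give
$u_j$ and $\partial_{u_j}$ the weight $j$. Put
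\begin{gather*}
\lambda=(w_g,\dots,w_1)-(g-1,\dots,0),\qquad
N_{\lambda,k}=\sum_{i>k}\lambda_i,\qquad
N'_{\lambda,1}=N_{\lambda,1}-g+1,\\
m_k=\sharp\{i\mid w_i^*<g-k\},\qquad
a_i^{(k)}=w_{g-k+1-i}-w_i^*\quad(1\le i\le m_k).
\end{gather*}
Let $(D_k,d_k)$ be either of the pairs
\[
\bigl(\partial_{u_1}^{N_{\lambda,k}},\ c'_{\lambda,k}\bigr),\qquad
\bigl(\partial_{u_{a^{(k)}_1}}\cdots\partial_{u_{a^{(k)}_{m_k}}},\ c_k\bigr).
\]
For $k\ge g$ both pairs are $(1,1)$. The non-zero constants
$c'_{\lambda,k}$, $c_k$, and the constant $c_\lambda$ below, are written out
in (\ref{const1}) and (\ref{const2}). We denote by $S_\mu$ the symmetric
Schur polynomial. The following statement collects Theorems 8--10 and
Corollaries 4--10 of \cite{NY}.

\begin{theorem}\label{main}
{\rm(i)} Every derivative of $\sigma$ of weight less than $N_{\lambda,k}$
vanishes at $p_1+\dots+p_k$.

\noindent
{\rm(ii)} For $k\ge1$,
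\begin{align*}
D_k\sigma\Bigl(\sum_{i=1}^kp_i\Bigr)
&=d_k\,S_{(\lambda_1,\dots,\lambda_k)}(z_1,\dots,z_k)
+(\text{terms of higher degree})\\
&=\frac{d_k}{d_{k-1}}\,D_{k-1}\sigma\Bigl(\sum_{i=1}^{k-1}p_i\Bigr)
z_k^{\lambda_k}+O(z_k^{\lambda_k+1}).
\end{align*}
{\rm(iii)} We have $\partial_{u_1}^j\sigma(p_1-p_2)=0$ for
$j<N'_{\lambda,1}$, and
\begin{align*}
\partial_{u_1}^{N'_{\lambda,1}}\sigma(p_1-p_2)
&=(-1)^{g-1}c_\lambda(z_1z_2)^{g-1}(z_1-z_2)(1+\cdots)\\
&=(-1)^{g-1}\frac{c_\lambda}{c'_{\lambda,1}}\,
\partial_{u_1}^{N_{\lambda,1}}\sigma(p_1)\,z_2^{g-1}+O(z_2^g),
\end{align*}
where the dots denote terms of positive degree.

\noindent
{\rm(iv)} The prime function is given by
\[
\tE(p_1,p_2)=(-1)^{g-1}c_\lambda^{-1}\,
\partial_{u_1}^{N'_{\lambda,1}}\sigma(p_1-p_2).
\]
{\rm(v)} For $k\ge1$,
\begin{equation}\label{add1}
D_k\sigma\Bigl(\sum_{i=1}^kp_i\Bigr)
=d_k\,\frac{\prod_{i}\tE(\infty,p_i)^k}{\prod_{i<j}\tE(p_i,p_j)}
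\det\bigl(\varphi_i(p_j)\bigr)_{1\le i,j\le k},
\end{equation}
\begin{equation}\label{add2}
\frac{D_k\sigma(\sum_ip_i)\prod_{i<j}
\partial_{u_1}^{N'_{\lambda,1}}\sigma(p_j-p_i)}
{\prod_i\bigl(\partial_{u_1}^{N_{\lambda,1}}\sigma(p_i)\bigr)^k}
=\frac{d_k\bigl((-1)^gc_\lambda\bigr)^{k(k-1)/2}}{(c'_{\lambda,1})^{k^2}}
\det\bigl(\varphi_i(p_j)\bigr).
\end{equation}
\end{theorem}

The proof in \cite{NY} starts by differentiating the determinant which
defines a Schur function and deciding which terms survive. The two kinds of
$D_k$ are treated separately, and the difference $p_1-p_2$ requires a
further factorization theorem. The results are carried over to $\sigma$ by
Sato's theory and the expression of a KP tau function through $\sigma$
\cite{N2}. Finally (v) is deduced from the case $k\ge g$ of (\ref{add1}),
which is a main theorem of \cite{N1}. The extensions to telescopic curves
\cite{AN} and to general Riemann surfaces \cite{N3} also go through the KP
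tau function and rely on the arguments of \cite{NY}. The recent paper
\cite{H} quotes (iv) from \cite{NY}.

We replace these steps by two observations. The first is that one should
translate a Schur function before differentiating it. By the branching rule,
adding a point deletes the first row of the diagram of the lowest term, and
subtracting a point deletes its first column. This treats sums, differences
and all derivatives together. The second is that the only property of the
tau function which is needed, namely that its Schur expansion involves only
diagrams containing $\lambda$, follows from Riemann's vanishing theorem
applied once for each box of $\lambda$. The outcome is the expansion
\begin{equation}\label{master}
\sigma\Bigl(u+\sum_{i=1}^kp_i-\sum_{j=1}^mq_j\Bigr)
=\sigma_{k,m}(p;q)\,s_{\lambda^{k,m}}(u)
+(\text{terms of higher weight in }u),
\end{equation}
where $\lambda^{k,m}$ is $\lambda$ without its first $k$ rows and first $m$
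columns. Theorem \ref{main} comes from the cases $(k,0)$ and $(1,1)$. The
determinant formula of \cite{N1} is obtained as a part of (v) and is not
assumed.

Several ingredients have earlier sources. Truncated diagrams and their hooks
are used to describe the derivatives in \cite{MP}. Buchstaber, Enolski and
Leykin \cite{BEL} characterized the Schur function of an $(n,s)$ curve by a
rational analogue of Riemann's vanishing theorem, which is the closest
precedent for the second observation. Birkenhake and Vanhaecke \cite{BV}
obtained the order of vanishing of the theta function in the
$u_1$-direction from linear systems, without tau functions. Lemma
\ref{indep} is a known property of the hook Schur functions of Berele and
Regev \cite{BR}, and Lemma \ref{constants} computes two classical character
values of the symmetric group. We include their short proofs. The use of
Liouville's theorem in section 5 follows \cite{O,N1,NY}.

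Section 2 deals with translates of Schur functions and computes the
constants. Section 3 passes to series of Schur functions and characterizes
them by their zeros. The expansion (\ref{master}) and (i)--(iii) are proved
in section 4, and (iv), (v) in section 5.

\section{Schur function}
Let $t=(t_1,t_2,\dots)$, $\wt t_i=i$ and $\partial_i=\partial/\partial t_i$.
We write $\partial^\alpha=\prod\partial_i^{\alpha_i}$ and
$\wt\alpha=\sum i\alpha_i$. A partition $\mu$ has size $|\mu|$ and length
$l(\mu)$, and $\mu\le\nu$ means $\mu_i\le\nu_i$ for all $i$. Set
\[
\sum_{j\in\mathbb Z}h_j(t)z^j=\exp\Bigl(\sum_{i\ge1}t_iz^i\Bigr),\qquad
s_\mu(t)=\det(h_{\mu_i-i+j}(t)),\qquad
[z]=\Bigl(z,\frac{z^2}2,\frac{z^3}3,\dots\Bigr).
\]
We use the following textbook facts \cite[I.3, I.5]{Mac}. The polynomial
$s_\mu$ is homogeneous of weight $|\mu|$, and the $s_\mu$ form a basis of
$\mathbb C[t]$. For $l(\mu)\le k$,
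\begin{equation}\label{alt}
s_\mu([z_1]+\dots+[z_k])=S_\mu(z_1,\dots,z_k)
=\frac{\det(z_j^{\mu_i+k-i})_{1\le i,j\le k}}{\prod_{i<j}(z_i-z_j)}.
\end{equation}
Finally we have the branching rule and its conjugate,
\begin{align}
s_\mu(t+[z])&=\sum_{\mu_{i+1}\le\nu_i\le\mu_i}z^{|\mu|-|\nu|}s_\nu(t),
\label{plus}\\
s_\mu(t-[z])&=\sum_{\mu_i-1\le\nu_i\le\mu_i}(-z)^{|\mu|-|\nu|}s_\nu(t),
\label{minus}
\end{align}
where $\nu$ runs over the partitions satisfying the inequalities for all $i$.

For $k,m\ge0$ we put
\[
v_{k,m}=\sum_{i=1}^k[z_i]-\sum_{j=1}^m[\zeta_j],\qquad
\mu^{k,m}=\bigl(\max(\mu_{k+i}-m,0)\bigr)_{i\ge1}.
\]
Thus $\mu^{k,m}$ is empty exactly when $\mu_{k+1}\le m$. Below, $*$ denotes
unspecified coefficients which depend only on the $z_i$ and $\zeta_j$.

\begin{theorem}\label{schur}
There is a homogeneous polynomial $L_\mu^{k,m}$ in the $z_i,\zeta_j$, of
degree $|\mu|-|\mu^{k,m}|$, such that
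\begin{equation}\label{shift}
s_\mu(t+v_{k,m})=L_\mu^{k,m}\,s_{\mu^{k,m}}(t)
+\sum_{\nu>\mu^{k,m}}*\,s_\nu(t).
\end{equation}
Moreover
\[
L_\mu^{k,0}=S_{(\mu_1,\dots,\mu_k)}(z_1,\dots,z_k),\qquad
L_\mu^{1,1}=z_1^{\mu_1-1}(-\zeta_1)^{l(\mu)-1}(z_1-\zeta_1)
\quad(\mu\ne\emptyset).
\]
\end{theorem}

\pf Every $\nu$ in (\ref{plus}) contains $\mu^{1,0}$, and every $\nu$ in
(\ref{minus}) contains $\mu^{0,1}$. Deleting the first row or column
preserves inclusion of diagrams. Hence $k+m$ applications of these rules
give (\ref{shift}). The degree is determined by the homogeneity of $s_\mu$.

We show by induction on $k$ that $L_\mu^{k,0}$ depends only on the parts
$\mu_1,\dots,\mu_k$. We have $L_\mu^{0,0}=1$. By (\ref{plus}),
$L_\mu^{k,0}=\sum z_k^{|\mu|-|\nu|}L_\nu^{k-1,0}$, summed over those $\nu$
in (\ref{plus}) with $\nu_i=\mu_{i+1}$ for all $i\ge k$. Both the range of
$(\nu_1,\dots,\nu_{k-1})$ and the exponent $|\mu|-|\nu|$ are independent of
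$\mu_{k+1},\mu_{k+2},\dots$, which completes the induction. So we may take
$\mu_{k+1}=0$, and then $t=0$ in (\ref{shift}) gives the formula for
$L_\mu^{k,0}$.

Let $l=l(\mu)$. If (\ref{plus}) leads from $\mu$ to $\nu$ and (\ref{minus})
leads from $\nu$ to $\mu^{1,1}$, then
$\mu_{i+1}\le\nu_i\le\max(\mu_{i+1},1)$ and $\nu\le\mu$. The two solutions
are $(\mu_2,\dots,\mu_l)$ and $(\mu_2,\dots,\mu_l,1)$. They contribute
$z_1^{\mu_1}(-\zeta_1)^{l-1}$ and $z_1^{\mu_1-1}(-\zeta_1)^l$ to
$L^{1,1}_\mu$. \qed

\begin{lemma}\label{indep}
If $\mu_{k+1}>m$ then $s_\mu(v_{k,m})=0$. The polynomials $s_\mu(v_{k,m})$
with $\mu_{k+1}\le m$ are linearly independent.
\end{lemma}

\pf For the first claim put $t=0$ in (\ref{shift}). The highest power of $z$
in (\ref{plus}) occurs only for $\nu=\mu^{1,0}$, and in (\ref{minus}) only
for $\nu=\mu^{0,1}$. So the lexicographically highest term of
$s_\mu(t+v_{k,m})$ in $z_1,\dots,z_k,\zeta_1,\dots,\zeta_m$ is
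\[
\pm z_1^{\mu_1}\cdots z_k^{\mu_k}\,\zeta_1^{\rho_1}\cdots\zeta_m^{\rho_m}\,
s_{\mu^{k,m}}(t),
\]
where $\rho_j$ is the length of the $j$-th column of $\mu^{k,0}$. If
$\mu_{k+1}\le m$, the last factor is $1$ and the exponents determine $\mu$.
Thus these $s_\mu(v_{k,m})$ have distinct highest monomials. \qed

\medskip
All constants in Theorem \ref{main} come from the next lemma.

\begin{lemma}\label{constants}
Let $0\le w_1<\dots<w_r$ be any integers and
$\nu=(w_r,\dots,w_1)-(r-1,\dots,0)$. Let $w_1^*<\dots<w_b^*$ be the elements
of $\{0,\dots,r-1\}$ which are not among the $w_i$, and put
$a_i=w_{r+1-i}-w_i^*$. Then $a_i>0$, $\sum a_i=|\nu|$ and
\begin{align*}
\partial_1^{|\nu|}s_\nu&=\frac{|\nu|!}{\prod_iw_i!}\prod_{i<j}(w_j-w_i),\\
\partial_{a_1}\cdots\partial_{a_b}s_\nu&=
\sgn\begin{pmatrix}w_1^*&\cdots&w_b^*&w_{r-b}&\cdots&w_1\\
r-1&\cdots&r-b&r-b-1&\cdots&0\end{pmatrix}.
\end{align*}
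\end{lemma}

\pf Since $h_j(t_1,0,0,\dots)=t_1^j/j!$, the coefficient of $t_1^{|\nu|}$ in
$s_\nu$ is
\[
\frac{1}{\prod_iw_i!}\det\bigl(w_i(w_i-1)\cdots(w_i-j+2)\bigr)_{1\le i,j\le r}.
\]
Column operations turn this determinant into Vandermonde's, which proves
the first formula.

Put $\langle e_1,\dots,e_r\rangle=\det(h_{e_i-r+j})$, so that
$s_\nu=\langle w_r,\dots,w_1\rangle$ and $\langle r-1,\dots,0\rangle=1$.
The symbol is alternating and is zero if an entry is negative. As
$\partial_ah_j=h_{j-a}$, its derivative by $\partial_a$ is the sum of the
$r$ symbols obtained by lowering one entry by $a$. Suppose that the entries
are distinct, that $e$ is the largest, and that $e^*<e$ is the least
non-negative integer which is not an entry. Then $\partial_{e-e^*}$ just
replaces $e$ by $e^*$. Indeed any other entry is lowered below $e^*$, so it
becomes negative or equal to another entry.

Exactly $b$ of the $w_i$ are at least $r$, so $w_{r+1-i}\ge r>w_i^*$ for
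$i\le b$. The rule therefore applies to
$\partial_{a_1},\dots,\partial_{a_b}$ in turn and gives
$\langle w_1^*,\dots,w_b^*,w_{r-b},\dots,w_1\rangle$, which is the stated
sign. Since this is a non-zero constant, $\sum a_i=|\nu|$. \qed

\medskip
Let $\lambda=(w_l,\dots,w_1)-(l-1,\dots,0)$ be a partition of length
$l\ge1$. We put $N_{\lambda,k}=|\lambda^{k,0}|$ and
$N'_{\lambda,1}=|\lambda^{1,1}|$, in agreement with section 1. The
partitions $\lambda^{k,0}$ and $\lambda^{1,1}$ belong to the sequences
$(w_1,\dots,w_{l-k})$ and $(w_1-1,\dots,w_{l-1}-1)$. Hence
\begin{equation}\label{const1}
\begin{aligned}
c'_{\lambda,k}&:=\partial_1^{N_{\lambda,k}}s_{\lambda^{k,0}}
=\frac{N_{\lambda,k}!}{\prod_{i\le l-k}w_i!}\prod_{i<j\le l-k}(w_j-w_i),\\
c_\lambda&:=\partial_1^{N'_{\lambda,1}}s_{\lambda^{1,1}}
=\frac{N'_{\lambda,1}!}{\prod_{i<l}(w_i-1)!}\prod_{i<j<l}(w_j-w_i).
\end{aligned}
\end{equation}
Suppose that $w_1,\dots,w_g$ are the gaps of a numerical semigroup and
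$k<g$. For $r=g-k$ the lemma has $b=m_k$ and $a_i=a_i^{(k)}$, and it gives
\begin{equation}\label{const2}
c_k:=\partial_{a_1^{(k)}}\cdots\partial_{a_{m_k}^{(k)}}s_{\lambda^{k,0}}
=\sgn\begin{pmatrix}w_1^*&\cdots&w_{m_k}^*&w_{g-k-m_k}&\cdots&w_1\\
g-k-1&\cdots&\cdots&\cdots&\cdots&0\end{pmatrix}.
\end{equation}
Each $a_i^{(k)}$ is a gap, because adding the non-gap $w_i^*$ to it produces
a gap. So both operators $D_k$ are defined and have weight $N_{\lambda,k}$.

\section{$\tau$-function}
Every formal power series in $t$ is uniquely written as
$\sum\xi_\mu s_\mu(t)$. Let $\lambda$ be a partition of length $l\ge1$. We
say that a series is {\it of type $\lambda$} if it has the form
\[
\tau(t)=\sum_{\mu\ge\lambda}\xi_\mu s_\mu(t).
\]
No differential equation is imposed, and $\xi_\lambda=0$ is allowed. For
such a series we put
\[
\tau_{k,m}=\sum_{\mu\ge\lambda,\ \mu^{k,m}=\lambda^{k,m}}\xi_\mu L_\mu^{k,m}.
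\]
If $z_i$ and $\zeta_j$ are given weight one, all sums in this section have
finitely many terms of each weight.

\begin{theorem}\label{tau}
Let $\tau$ be of type $\lambda$. Then
\begin{equation}\label{taushift}
\tau(t+v_{k,m})=\tau_{k,m}\,s_{\lambda^{k,m}}(t)
+\sum_{\nu>\lambda^{k,m}}*\,s_\nu(t).
\end{equation}
In particular
\begin{equation}\label{tauder}
\partial^\alpha\tau(v_{k,m})=
\begin{cases}
0&\text{if }\wt\alpha<|\lambda^{k,m}|,\\
(\partial^\alpha s_{\lambda^{k,m}})\,\tau_{k,m}
&\text{if }\wt\alpha=|\lambda^{k,m}|.
\end{cases}
\end{equation}
For $k\ge1$, with dots denoting terms of higher degree,
\begin{align}
\tau_{k,0}&=\xi_\lambda S_{(\lambda_1,\dots,\lambda_k)}(z_1,\dots,z_k)+\cdots
=\tau_{k-1,0}\,z_k^{\lambda_k}+O(z_k^{\lambda_k+1}),\label{sum}\\
\tau_{1,1}&=z_1^{\lambda_1-1}(-\zeta_1)^{l-1}(z_1-\zeta_1)(\xi_\lambda+\cdots)
=\tau_{1,0}\,(-\zeta_1)^{l-1}+O(\zeta_1^l).\label{diff}
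\end{align}
\end{theorem}

\pf Since $\mu\ge\lambda$ implies $\mu^{k,m}\ge\lambda^{k,m}$, summing
(\ref{shift}) gives (\ref{taushift}). Differentiation at $t=0$ gives
(\ref{tauder}). The first equalities in (\ref{sum}) and (\ref{diff}) follow
from the formulae for $L_\mu^{k,0}$ and $L_\mu^{1,1}$.

Now take (\ref{taushift}) for $(k-1,0)$ and replace $t$ by $t+[z_k]$. By
(\ref{plus}), the coefficient of $s_{\lambda^{k,0}}(t)$ in $s_\nu(t+[z_k])$
is $z_k^{\lambda_k}$ for $\nu=\lambda^{k-1,0}$, and is zero or a higher
power of $z_k$ for larger $\nu$. This is the second equality in (\ref{sum}).
The second equality in (\ref{diff}) follows in the same way from
(\ref{taushift}) for $(1,0)$ and (\ref{minus}), because the first column of
$\lambda^{1,0}$ has length $l-1$. \qed

\medskip
\noindent
{\bf Remark 1} For $\xi_\lambda=1$ the series $\tau_{k,0}$ and $\tau_{1,1}$
are $\tau^{(k)}(v_{k,0})$ and $\tau_2(v_{1,1})$ of \cite{NY}. So Theorem
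\ref{tau}, with (\ref{const1}) and (\ref{const2}), contains Proposition 4,
Theorems 5--7 and Corollaries 2, 3 there. (The sign $(-1)^{\lambda_1-1}$ in
Theorem 7 (iii) should read $(-1)^{l-1}$. The two agree for $(n,s)$ curves.)
The case of a single Schur function gives Proposition 3 and Theorems 1, 2, 4
there. The auxiliary factorization formula \cite[Theorem 3]{NY} is not
needed and we do not reprove it.

\medskip
The type of a series can be recognized from its zeros.

\begin{prop}\label{criterion}
If a formal power series $\tau(t)$ satisfies $\tau(v_{k,m})=0$ for all
$k,m\ge0$ with $m<\lambda_{k+1}$, then it is of type $\lambda$.
\end{prop}

\pf Write $\tau=\sum\xi_\mu s_\mu$. By Lemma \ref{indep}, applied in each
degree, $\tau(v_{k,m})=0$ means that $\mu_{k+1}>m$ whenever $\xi_\mu\ne0$.
Take $m=\lambda_{k+1}-1$ for $k=0,\dots,l-1$. \qed

\section{$\sigma$-function}
We recall the setting from \cite{BEL,N1}. For coprime integers $2\le n<s$,
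an $(n,s)$ curve $X$ is a non-singular affine curve
\[
f(x,y)=y^n-x^s-\sum_{ni+sj<ns}\lambda_{ij}x^iy^j=0
\]
completed by one point $\infty$. Its genus is $g=(n-1)(s-1)/2$. The local
coordinate $z$ at $\infty$ is chosen so that $x=z^{-n}$ and
$y=z^{-s}(1+O(z))$. The monomials $x^iy^j$ with $j<n$, arranged by their pole
orders, form a basis $\varphi_i=z^{-w_i^*}(1+O(z))$ of the meromorphic
functions with no pole outside $\infty$. The gaps satisfy $w_1=1$ and
$w_{g+1-i}=2g-1-w_i^*$. For the partition $\lambda$ of section 1 this gives
\begin{equation}\label{sym}
\lambda_1=l(\lambda)=g,\qquad w_i^*=g+i-1-\lambda_i\quad(i\ge1).
\end{equation}
The holomorphic one forms have the basis
\[
du_{w_i}=-\frac{\varphi_{g+1-i}\,dx}{f_y}=\sum_{j\ge w_i}b_{ij}z^{j-1}dz,
\qquad b_{iw_i}=1.
\]
Points are taken on the universal cover $\tilde X$, with a fixed base point
over $\infty$, and $p$ also denotes $\int_\infty^pd\mathbf u\in\mathbb C^g$,
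where $d\mathbf u={}^t(du_{w_1},\dots,du_{w_g})$. Define
$(Bt)_{w_i}=\sum_{j\ge w_i}b_{ij}t_j$. Then $B[z(p)]=p$ for $p$ near the
base point. We write $s_\nu(u)$ for $s_\nu(t)$ with $t_{w_i}=u_{w_i}$ and
with all other $t_j$ equal to zero.

The sigma function is
\[
\sigma(u)=C\exp\bigl(\tfrac12{}^tu\,\eta_1\omega_1^{-1}u\bigr)\,
\theta[\delta]\bigl((2\omega_1)^{-1}u,\ \omega_1^{-1}\omega_2\bigr).
\]
Here $2\omega_1,2\omega_2$ are the period matrices of $d\mathbf u$, the
matrix $\eta_1$ is formed from periods of the second kind as in \cite{N1},
and $\delta$ is the half-integer characteristic of Riemann's constant. The
constant $C$ is chosen so that $s_\lambda(u)$ is the term of lowest weight
(see Remark 2 below). The function $\sigma$ is entire, non-zero, and even or
odd. We use two classical properties, which it inherits from the theta
function \cite[Chapter I]{F}.

\medskip
\noindent
(S1) For each period $\ell$ of $d\mathbf u$ there is a polynomial $A_\ell$
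of degree at most one such that $\sigma(u+\ell)=e^{A_\ell(u)}\sigma(u)$.

\smallskip
\noindent
(S2) (Riemann's vanishing theorem) $\sigma(r_1+\dots+r_{g-1})=0$ for any
points $r_1,\dots,r_{g-1}$.

\begin{prop}\label{type}
The series $\tau(t):=\sigma(Bt)$ is of type $\lambda$.
\end{prop}

\pf The series $\tau(v_{k,m})$ is the Taylor expansion of
$\sigma(\sum_{i=1}^kp_i-\sum_{j=1}^mq_j)$ in $z_i=z(p_i)$ and
$\zeta_j=z(q_j)$. By Proposition \ref{criterion} it suffices to show that
this function vanishes when $m<\lambda_{k+1}$.

Put $d=g-1-k+m$. The inequality says that $d<w_{g-k}$. So at most $g-k-1$ of
the numbers $0,\dots,d$ are gaps, and at least $m+1$ are non-gaps. The
linear system $|d\infty|$ thus has dimension at least $m$, and it contains a
divisor of the form $q_1+\dots+q_m+r_1+\dots+r_{g-1-k}$. By Abel's theorem
$\sum p_i-\sum q_j$ differs by a period from $\sum p_i+\sum r_j$, which is a
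sum of $g-1$ points. Now apply (S1) and (S2). \qed

\medskip
Let $v=\sum_{i=1}^kp_i-\sum_{j=1}^mq_j$. When one of the points goes round a
cycle, $v$ changes by a period $\ell$. We say that a function of the points
{\it transforms like} $\sigma(v)$ if it is then multiplied by
$e^{A_\ell(v)}$. With $\nu=\lambda^{k,m}$, define a holomorphic function on
$\tilde X^{k+m}$ by
\[
\sigma_{k,m}(p;q)=\frac{\partial_{u_1}^{|\nu|}\sigma(v)}{\partial_1^{|\nu|}s_\nu}.
\]
The denominator is a positive constant by Lemma \ref{constants}.

\begin{theorem}\label{sigma}
The expansion {\rm(\ref{master})} holds for all $k,m\ge0$ and all points
$p_i,q_j$. The function $\sigma_{k,m}$ transforms like $\sigma(v)$, and its
Taylor series at the base point is $\tau_{k,m}$.
\end{theorem}

\pf Apply (\ref{taushift}) to $\tau(t)=\sigma(Bt)$ and put $t_j=0$ for every
non-gap $j$. The relation $u=Bt$ is then unitriangular, and its inverse has
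the form $t_{w_i}=u_{w_i}+(\text{terms of higher weight})$. Therefore
\[
\sigma(u+v)=\tau_{k,m}\,s_\nu(u)+(\text{terms of higher weight in }u)
\]
as power series in $u,z_i,\zeta_j$. The coefficient of $u_1^{|\nu|}$ shows
that $\tau_{k,m}$ is the Taylor series of $\sigma_{k,m}$. The coefficient of
each monomial in $u$ on the left is holomorphic on the connected manifold
$\tilde X^{k+m}$, so (\ref{master}) holds everywhere. Finally, differentiate
(S1) $|\nu|$ times in $u_1$ and put $u=v$. The lower derivatives of $\sigma$
vanish there by (\ref{master}), and the transformation rule follows. \qed

\medskip
\noindent
{\it Proof of Theorem \ref{main} {\rm(i)--(iii)}.}
The case $k=m=0$ shows that the choice of $C$ means $\xi_\lambda=1$.
Differentiate (\ref{master}) at $u=0$. This gives the vanishing statements
in (i) and (iii) and, by (\ref{const1}) and (\ref{const2}),
\begin{equation}\label{dict}
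D_k\sigma\Bigl(\sum_{i=1}^kp_i\Bigr)=d_k\,\sigma_{k,0},\qquad
\partial_{u_1}^{N'_{\lambda,1}}\sigma(p_1-p_2)=c_\lambda\,\sigma_{1,1}(p_1;p_2).
\end{equation}
The expansions in (ii) and (iii) are now (\ref{sum}) and (\ref{diff}) with
$\lambda_1=l=g$. \qed

\section{Addition formulae}
The prime function is obtained from the prime form $E$ \cite{F} by
\[
\tE(p_1,p_2)=-E(p_1,p_2)\sqrt{du_{w_g}(p_1)}\sqrt{du_{w_g}(p_2)}\,
\exp\bigl(\tfrac12{}^t(p_2-p_1)\,\eta_1\omega_1^{-1}(p_2-p_1)\bigr),
\]
and $\tE(\infty,p_2)$ is the coefficient of $z_1^{g-1}$ in $-\tE(p_1,p_2)$.
The standard properties of the prime form take the following shape
\cite[\S5.3]{N1}.

\medskip
\noindent
(E1) $\tE(p_1,p_2)$ is holomorphic on $\tilde X^2$ and skew symmetric. It
transforms like $\sigma(p_2-p_1)$ or, what is the same by parity, like
$\sigma(p_1-p_2)$.

\smallskip
\noindent
(E2) Its zeros lie over the three curves $p_1=p_2$, $p_1=\infty$,
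$p_2=\infty$ of $X\times X$. At the base point it has the expansion
$(z_1z_2)^{g-1}(z_1-z_2)(1+\cdots)$.

\smallskip
\noindent
(E3) $\tE(\infty,p)$ transforms like $\sigma(p)$, vanishes only over
$\infty$, and has the expansion $z^g+O(z^{g+1})$.

\medskip
\noindent
{\it Proof of Theorem \ref{main} {\rm(iv)}.}
By Theorem \ref{sigma} and (E1), the quotient $\sigma_{1,1}/\tE$ is a
meromorphic function on $X\times X$. Any component of its polar divisor is
one of the three curves in (E2), and so passes through $(\infty,\infty)$.
But at this point the quotient is holomorphic with value $(-1)^{g-1}$, by
(\ref{diff}) and (E2). Hence it has no poles and is equal to $(-1)^{g-1}$
everywhere. Now use (\ref{dict}). \qed

\medskip
\noindent
{\it Proof of Theorem \ref{main} {\rm(v)}.}
Consider the skew symmetric function
\[
\Psi=\sigma_{k,0}(p_1,\dots,p_k)\,
\frac{\prod_{i<j}\tE(p_i,p_j)}{\prod_i\tE(\infty,p_i)^k}.
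\]
If $p_k$ goes round a cycle with period $\ell$, then $\Psi$ is multiplied by
the exponential of
\[
A_\ell(p_1+\dots+p_k)+\sum_{i<k}A_\ell(p_k-p_i)-kA_\ell(p_k).
\]
This is zero because $A_\ell$ has degree at most one. So $\Psi$ is
meromorphic on $X^k$, with poles only along the divisors $p_i=\infty$. By
(\ref{sum}), (E2), (E3) and (\ref{sym}), the order of the pole along
$p_k=\infty$ is at most
\[
kg-(k-1)(g-1)-\lambda_k=w_k^*.
\]
Thus in each variable $\Psi$ lies in the span of
$\varphi_1,\dots,\varphi_k$. The $k$-th exterior power of this space is one
dimensional, so $\Psi=c\det(\varphi_i(p_j))$ for a constant $c$. Multiply
both sides by $\prod z_i^{g+k-1}$ and take the terms of lowest degree. By
(\ref{sum}) and (\ref{sym}) we get
\[
\xi_\lambda\,S_{(\lambda_1,\dots,\lambda_k)}(z_1,\dots,z_k)
\prod_{i<j}(z_i-z_j)=c\,\det(z_j^{\lambda_i+k-i}).
\]
Hence $c=\xi_\lambda=1$ by (\ref{alt}), and (\ref{dict}) gives (\ref{add1}).

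For $k=1$ this reads
$\partial_{u_1}^{N_{\lambda,1}}\sigma(p)=c'_{\lambda,1}\tE(\infty,p)$. By
(iv) we also have
$\partial_{u_1}^{N'_{\lambda,1}}\sigma(p_j-p_i)=(-1)^gc_\lambda\tE(p_i,p_j)$.
Substituting these two relations in (\ref{add1}) we obtain (\ref{add2}).
\qed

\medskip
\noindent
{\bf Remark 2} The definition of $\sigma$ presupposes that the constant $C$
can be chosen as stated, which is proved in \cite{N1}. Our proof does not
depend on this result, and in fact proves it again. Take $C=1$. Proposition
\ref{type} and Theorems \ref{tau} and \ref{sigma} hold whatever the value of
$\xi_\lambda$, and the last proof gives
$\Psi=\xi_\lambda\det(\varphi_i(p_j))$. For $k=g$ we have
$\sigma_{g,0}=\sigma(p_1+\dots+p_g)$, which is not identically zero by
Jacobi's inversion theorem. So $\xi_\lambda\ne0$. By (\ref{master}) with
$k=m=0$, the required constant is $C=\xi_\lambda^{-1}$.

\end{document}
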